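\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\result}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}
\begin{document}

\title{Exact static and rotating black holes in revised Deser--Woodard nonlocal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we determine all static, spherically symmetric, asymptotically flat black hole metrics of localized revised Deser--Woodard (D-W) gravity that have a smooth horizon of finite area. No expansion around the Schwarzschild solution is used. The metrics form three conformal classes, and those of nonzero temperature are all conformal to Schwarzschild. The superposition property known at first order thereby becomes exact. A prescribed temporal metric component is realized if and only if it has a single, nondegenerate photon sphere, and the radial component then follows in closed form. We next keep the distortion function fixed. For an explicit class, which contains the functions reconstructed earlier from small power-law, logarithmic and exponential corrections, we prove that there is an infinite sequence of exact non-Kerr black holes for every mass parameter and subextremal spin. Finally, for any twice continuously differentiable distortion function, a static spherical black hole with bounded auxiliary fields is Schwarzschild. In the screened model with an exponentially growing distortion function, Schwarzschild is the only such black hole of nonzero temperature even if these fields are allowed to diverge.
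\end{abstract}
\maketitle

\section{Introduction}

General relativity describes gravity successfully from the solar system to merging black holes, but it accounts for cosmic acceleration only through a very small cosmological constant. This has encouraged the study of theories that change gravity at large distances. Black holes test such theories in a regime far from the one for which they were designed.

Nonlocal terms offer one way to make this change without a new mass scale. The Deser--Woodard (D-W) model multiplies the Ricci scalar by a function of $X=\square^{-1}R$ \cite{DW1}. After a conflict with solar system data was pointed out \cite{Belgacem}, it was revised so that the distortion function $F$ depends on $Y=\square^{-1}(\partial X)^2$ \cite{DW2}.

Black holes in the revised model have been studied through its localized equations. Chen and Park considered the Schwarzschild metric and its perturbations \cite{ChenPark}. D'Agostino and De Falco found a deformation with a $\zeta/r^n$ term in $g_{tt}$, to first order in $\zeta$ \cite{DD}, which has since been used to study ringdown, lensing and orbits \cite{DDpert,LZlens,DDlens,Bravo}. Li and Zhang showed that first-order deformations can be superposed, and added logarithmic and exponential ones \cite{LZ}. In both constructions $F$ is reconstructed afterwards and to the same order. Exact results are more limited. Neves integrated the metric equations under an ansatz that gives black holes of zero temperature, and asked whether a horizon always forces the auxiliary fields to diverge \cite{Neves}. Junior \emph{et al.} kept the metric Ricci flat, constructed stealth and matter configurations on it, and showed that static radial auxiliary fields regular on the Schwarzschild horizon are constant \cite{JLRS}.

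The first goal of this work is to replace the first-order construction of Ref.~\cite{LZ} by the general exact solution. We classify the static spherical black holes and integrate their auxiliary fields (Result 1), which gives an exact superposition rule. We then decide which functions $g_{tt}(r)$ occur and give $g_{rr}$ in closed form (Result 2).

The second goal is to find the black holes of a \emph{given} theory. We prove existence for an explicit class of distortion functions, including those of Refs.~\cite{DD,LZ} at small amplitude (Result 3), and extend the solutions to arbitrary subextremal spin (Result 4). To our knowledge, no exact vacuum black hole of nonzero temperature other than Schwarzschild and Kerr was known in this model. We also prove a no-hair theorem (Result 5), which answers the question of Ref.~\cite{Neves} in the static spherical case without fixing the metric in advance.

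Two of our tools are classical. The conformal treatment of static scalar-tensor solutions is due to Bronnikov \cite{Bronnikov,Cold} and rests on the solutions of Refs.~\cite{Fisher,Ellis,Bronnikov}. The composition of a field-space geodesic with a harmonic function goes back to Neugebauer and Kramer \cite{NK}, and null geodesics are known to carry no stress tensor \cite{MW}.

This work is organized as follows. Section~\ref{sec:eq} reduces the field equations. Section~\ref{sec:gen} derives the general solution and its superposition property. Section~\ref{sec:ext} treats a prescribed $g_{tt}$, a prescribed $F$, and rotation. Section~\ref{sec:an} discusses observables and the no-hair theorem, and Section~\ref{sec:con} concludes. Newton's constant and the speed of light are set to one.

\section{Revised D-W gravity and black hole equations}\label{sec:eq}

The action is $S=(16\pi)^{-1}\int\dd^4x\sqrt{-g}\,R\,[1+F(Y)]$, with $F$ continuous and $F(0)=0$. Its localized form contains four scalars that obey \cite{DW2}
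\begin{equation}\label{aux}
\square X=R,\qquad \square Y=(\partial X)^2,\qquad
\square U=-2\nabla_\mu(V\nabla^\mu X),\qquad \square V=RF_{,Y}.
\end{equation}
With $W=1+U+F(Y)$, the trace-reversed vacuum equation for the metric is
\begin{equation}\label{met}
\mathcal S_{\mu\nu}+\mathcal K_{(\mu\nu)}=0,
\end{equation}
where
\begin{equation}
\mathcal S_{\mu\nu}=WR_{\mu\nu}-\nabla_\mu\nabla_\nu W-\tfrac12g_{\mu\nu}\square W,\qquad
\mathcal K_{\mu\nu}=\partial_\mu X\partial_\nu U+\partial_\mu Y\partial_\nu V+V\partial_\mu X\partial_\nu X .
\end{equation}
Wherever $W>0$ we write $\ell=\ln W$. The Ricci tensor of $\tilde g=Wg$ is then given by
\begin{equation}\label{conf}
W\tilde R_{\mu\nu}=\mathcal S_{\mu\nu}+\tfrac32W\,\partial_\mu\ell\,\partial_\nu\ell .
\end{equation}

We use the static spherical line element
\begin{equation}\label{line}
g=-A\,\dd t^2+\frac{\dd y^2}{A}+r^2\dd\Omega^2 ,
\end{equation}
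so that the inverse radial function of Ref.~\cite{LZ} is $\mathcal B=1/g_{rr}=Ar_{,y}^2$. By a \emph{static black hole} we mean a solution of this form with the following properties.
\begin{itemize}
\item[(i)] $A$ and $r$ are smooth on $[y_H,\infty)$, with $r>0$, $A(y_H)=0$, and $A>0$ for $y>y_H$.
\item[(ii)] At infinity $A\to1$, $r_{,y}\to1$, and $\int^\infty r^2A_{,y}^2\,\dd y<\infty$.
\item[(iii)] $X,Y,U,V,W$ are $C^2$ functions of $y>y_H$, and $X,Y,U,V\to0$ at infinity.
\end{itemize}
The horizon is nondegenerate if $A_{,y}(y_H)\neq0$. Nothing is assumed about the sign of $W$ or the behavior of the scalars at the horizon. This freedom is needed, since $Y$ diverges logarithmically at $r=2$ in Refs.~\cite{DD,LZ}.

For the metric \eqref{line} one has $R^t{}_t=-(r^2A_{,y})_{,y}/(2r^2)$ and $R^\theta{}_\theta=[1-(Arr_{,y})_{,y}]/r^2$. Only the $yy$ component of $\mathcal K_{\mu\nu}$ is nonzero, so the $tt$ and $\theta\theta$ equations are
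\begin{equation}\label{two}
\bigl[r^2(WA)_{,y}\bigr]_{,y}=0,\qquad \bigl[A(Wr^2)_{,y}\bigr]_{,y}=2W .
\end{equation}
The two tetrad equations solved in Refs.~\cite{DD,LZ} are linear combinations of these.

For the remaining equations we introduce $s=\int_y^\infty\dd y/(Ar^2)$, which runs from $0$ at infinity to $\infty$ at the horizon. A dot denotes $\dd/\dd s$. Since $\square s=0$, any function $\phi(s)$ satisfies $\square\phi=\ddot\phi\,(\partial s)^2$. When Eq.~\eqref{two} holds, we define $\mathcal R(s)$ and $k(s)$ by
\begin{equation}\label{Rk}
R=\mathcal R\,(\partial s)^2,\qquad \mathcal S_{\mu\nu}=-k\,\partial_\mu s\,\partial_\nu s .
\end{equation}
Equation~\eqref{aux} and the $yy$ component of Eq.~\eqref{met} become
\begin{gather}
\ddot X=\mathcal R,\qquad \ddot Y=\dot X^2,\qquad \dot U=c-2V\dot X,\qquad \ddot V=\mathcal RF_{,Y},\label{ode}\\
c\dot X+\dot Y\dot V-V\dot X^2=k,\label{con}
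\end{gather}
where $c$ is a constant. The trace $\mathcal S$ of $\mathcal S_{\mu\nu}$ and the Bianchi identity $\nabla^\mu(\mathcal S_{\mu\nu}-\frac12g_{\mu\nu}\mathcal S)=-\frac12R\,\partial_\nu W$ (see also Ref.~\cite{JLRS}) give, respectively,
\begin{equation}\label{id}
W\mathcal R=3\ddot W-k,\qquad \dot k=\mathcal R\dot W .
\end{equation}
It follows that $N=\frac32\dot W^2-Wk$ is constant.

\section{General solution and exact superposition}\label{sec:gen}

\subsection{Three conformal classes}

Let us introduce
\begin{equation}
\tau=\int_y^\infty\frac{\dd y}{r^2}\in(0,\tau_H],\qquad Z=\frac{A}{r^2},\qquad x=WA .
\end{equation}
The coordinate $\tau$ is regular at the horizon, and
\begin{equation}\label{gZ}
g=r^2\left(-Z\,\dd t^2+\frac{\dd\tau^2}{Z}+\dd\Omega^2\right).
\end{equation}
The first of Eqs.~\eqref{two} gives $x=1-2m\tau$ with a constant $m$. In terms of $\omega=2m+xZ_{,\tau}/(2Z)$, the second reads $\omega_{,\tau}=-x/Z$. The function $r(\tau)$ has dropped out of both.

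Since $(x^2/Z)_{,\tau}=-2\omega x/Z=(\omega^2)_{,\tau}$, there is a constant $C$ such that
\begin{equation}\label{ric}
\omega^2-C=\frac{x^2}{Z},\qquad x\,\omega_{,\tau}=C-\omega^2 .
\end{equation}
As $\tau\to0$ we have $x^2/Z\to\infty$, and hence $\omega\to+\infty$ because $\omega$ is decreasing there. Where $x>0$ we put $u=\int_0^\tau\dd\tau/x$, so that $x=e^{-2mu}$ and $\omega_{,u}=C-\omega^2<0$. There are three cases, according to the sign of $x_H=1-2m\tau_H$.

If $x_H=0$, then $m>0$ and $\omega$ exists for all $u>0$. This requires $C\geq0$ and $\omega\to\sqrt C$, so $x^2/Z\to0$ at the horizon. The zero of $Z$ must therefore be simple. The definition of $\omega$ now gives $\omega\to m$. Thus $C=m^2$ and $\omega=m\coth mu=1/\tau-m$, and Eq.~\eqref{ric} yields
\begin{equation}\label{I}
\text{class I:}\qquad Z=\tau^2(1-2m\tau),\qquad \tau_H=\frac1{2m},\qquad m>0 .
\end{equation}

If $x_H<0$, then $x$ vanishes at a point outside the horizon. There $\omega=2m$, so $C=4m^2$. On either side of this point, Eq.~\eqref{ric} integrates to $(\omega-2m)/(\omega+2m)=C_1x^2$. The quantity $C_1=1/[Z(\omega+2m)^2]$ is continuous, and the limit $\tau\to0$ gives $C_1=1$. Hence $Z=(1-x^2)^2/(16m^2)$, that is,
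\begin{equation}\label{II}
\text{class II:}\qquad Z=\tau^2(1-m\tau)^2,\qquad \tau_H=\frac1m,\qquad m>0 .
\end{equation}

If $x_H>0$, then $x^2/Z\to\infty$ at the horizon, so $\omega$ decreases to $-\infty$. At its zero we find $C=-\nu^2$ with $\nu>0$. Thus $\omega=\nu\cot\nu u$ and
\begin{equation}\label{III}
\text{class III:}\qquad Z=e^{-4mu}\,\frac{\sin^2\nu u}{\nu^2},\qquad u_H=\frac\pi\nu,\qquad m\in\mathbb R .
\end{equation}

Conversely, each of these functions solves Eq.~\eqref{two} for any $r(\tau)$, with $W=x/A$.

\subsection{Auxiliary fields and distortion function}\label{sec:rec}

It remains to solve Eqs.~\eqref{ode} and \eqref{con}. As in Refs.~\cite{DW2,DD}, we determine the fields first and $F$ last. Take any metric in the three classes that obeys (i) and (ii).

By (ii), $\dot W$ is square integrable near $s=0$. Hence $k=(\frac32\dot W^2-N)/W$ and $\mathcal R-3\ddot\ell=3\dot\ell^2-k/W$ are integrable there. Any primitive $\dot X$ of $\mathcal R$ is therefore square integrable near $s=0$. We choose one, take $c=0$ and a constant $q_0>0$, and set
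\begin{equation}\label{quad}
X=\int_0^s\dot X\,\dd s,\quad
\dot Y=q_0+\int_0^s\dot X^2\dd s,\quad
Y=\int_0^s\dot Y\dd s,\quad
V=\dot Y\int_0^s\frac{k\,\dd s}{\dot Y^2},\quad
U=-2\int_0^sV\dot X\,\dd s .
\end{equation}
The four fields vanish at infinity. Since $\dot Y\geq q_0$, the relation
\begin{equation}\label{Frec}
F(Y(s))=W(s)-1-U(s)
\end{equation}
defines a function that is smooth for $Y>0$ and tends to zero at $Y=0$.

Equation~\eqref{con} and the first three of Eqs.~\eqref{ode} hold by construction. Differentiating Eq.~\eqref{con} and using Eq.~\eqref{id}, we get
\begin{equation}\label{Veq}
\dot Y\ddot V=\mathcal R\,(\dot W-\dot U)=\mathcal RF_{,Y}\dot Y ,
\end{equation}
which is the fourth. We have established the following classification.

\result{1}{For any $F$, every static black hole has the form \eqref{gZ}, with $Z$ given by Eq.~\eqref{I}, \eqref{II} or \eqref{III}, and $W=(1-2m\tau)/A$. Its horizon is nondegenerate exactly in class I. Conversely, every such metric that obeys (i) and (ii) solves all the field equations with the fields \eqref{quad} and the distortion function \eqref{Frec}.}

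Class II is conformal to the extremal Reissner--Nordstr\"om metric, and its $W$ changes sign outside the horizon. Class III is conformal to the Ellis--Bronnikov wormhole \cite{Ellis,Bronnikov}, whose second asymptotic end becomes the horizon. The ansatz $W=1/A$ of Ref.~\cite{Neves} selects the case $m=0$ of class III.

\subsection{Superposition of solutions}

In class I we put $\rho=1/\tau$. Then $x=1-2m/\rho$, $W=\rho^2/r^2$, and
\begin{equation}\label{cS}
g=\frac{g_{\rm Sch}}{W},\qquad
g_{\rm Sch}=-\Bigl(1-\frac{2m}\rho\Bigr)\dd t^2+\frac{\dd\rho^2}{1-2m/\rho}+\rho^2\dd\Omega^2 .
\end{equation}
Condition (i) says that $W$ is smooth and positive for $\rho\geq2m$. Since $\dd y=\dd\rho/W$, condition (ii) says that $\psi=1/W-1$ obeys $\psi\to0$, $\rho\psi_{,\rho}\to0$ and $\int^\infty\rho^2\psi_{,\rho}^2\dd\rho<\infty$. Apart from positivity, these conditions are linear in $\psi$. For any finite set of such functions $\psi_n$, the metric
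\begin{equation}\label{sup}
g=\Bigl[1+\sum_n\zeta_n\psi_n(\rho)\Bigr]g_{\rm Sch}
\end{equation}
is therefore an exact solution whenever the bracket is positive. The amplitudes need not be small, and the $O(\zeta_i\zeta_j)$ remainder of Ref.~\cite{LZ} is absent. As in that work, $F$ changes with the amplitudes.

For later use, note that $\tilde R_{\mu\nu}=0$ in class I. Equations~\eqref{conf} and \eqref{id} then give
\begin{equation}\label{null}
k=\tfrac32W\dot\ell^2,\qquad \mathcal R=3\ddot\ell+\tfrac32\dot\ell^2 .
\end{equation}
With these values, Eqs.~\eqref{ode} and \eqref{con} form an autonomous system, invariant under a rescaling of $s$ and $c$. From now on we rescale $s$ by $2m$, so that
\begin{equation}\label{sig}
\dd s=W\dd\sigma,\qquad \sigma=-\ln x .
\end{equation}

\section{Extended black hole solutions}\label{sec:ext}

\subsection{Prescribed temporal component}

Let us return to the problem posed in Refs.~\cite{DD,LZ}, where $A(r)$ is given and $\mathcal B$ and $W$ are sought. Let $A$ be smooth on $[r_H,\infty)$, with a simple zero at $r_H>0$, and positive for $r>r_H$. We assume $A\to1$, $rA'\to0$ and $\int^\infty r^2A'^2\dd r<\infty$. We look for static black holes on which $r$ is a regular coordinate, meaning $r_{,y}>0$ on $[y_H,\infty)$.

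Such a black hole is nondegenerate, so it lies in class I. Hence $\tau(r)$ is a decreasing diffeomorphism onto $(0,1/(2m)]$ that solves
\begin{equation}\label{cubic}
\tau^2(1-2m\tau)=\frac{A(r)}{r^2}.
\end{equation}
The left side has one critical point, a nondegenerate maximum of height $1/(27m^2)$ at $\tau=1/(3m)$. The same must hold for the right side. Thus $2A-rA'$ has exactly one zero $r_p$, the photon sphere, and this zero is simple. The height of the maximum fixes $m$, and monotonicity fixes the root $\tau$.

Conversely, suppose that $A$ has this property, and define $m$ by $27m^2=r_p^2/A(r_p)$. We solve Eq.~\eqref{cubic} in the form
\begin{equation}\label{morse}
(1-3m\tau)\sqrt{1+6m\tau}=\operatorname{sgn}(r-r_p)\sqrt{1-27m^2A/r^2}.
\end{equation}
The left side has negative derivative on $(0,1/(2m)]$. The right side is smooth with positive derivative, also at $r_p$, because the radicand has a zero of order exactly two there. Both sides have range $[-1,1)$, so Eq.~\eqref{morse} defines the required diffeomorphism. Differentiating Eq.~\eqref{cubic} gives
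\begin{equation}\label{ry}
r_{,y}=-\frac1{r^2\tau'}=\frac{2r\tau(1-3m\tau)}{2A-rA'} ,
\end{equation}
which tends to one at infinity. Thus (i) and (ii) hold, and Result 1 applies. The trigonometric solution of the cubic makes the answer explicit.

\result{2}{A static black hole with $-g_{tt}=A(r)$ and $r_{,y}>0$ exists for some $F$ if and only if $2A-rA'$ has exactly one zero $r_p>r_H$ and this zero is simple. The functions $\mathcal B$ and $W$ are then unique, and are given by}
\vspace{-1em}
\begin{equation}\label{exact}
\mathcal B=A\left[\frac{2r\tau(1-3m\tau)}{2A-rA'}\right]^2,\qquad W=\frac1{r^2\tau^2},
\end{equation}
\begin{equation}
m=\frac{r_p}{\sqrt{27A(r_p)}},\qquad
\tau=\frac{1+2\cos(2\Theta/3)}{6m},\qquad
\sin\Theta=\frac{m\sqrt{27A}}{r}.
\end{equation}
Here $\Theta$ increases from $0$ at the horizon, through $\pi/2$ at $r_p$, to $\pi$ at infinity.

Consider now $A=1-2/r-\zeta f(r)$. For $f=r^{-n}$ with $n>1$ and any $\zeta>0$, the function $2A-rA'=2-6/r-\zeta(n+2)r^{-n}$ has positive derivative. The power-law solution of Ref.~\cite{DD} thus has an exact completion at every positive amplitude. For $n=2$, for example,
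\begin{equation}
r_p=\frac{3+\sqrt{9+8\zeta}}2,\qquad m^2=\frac{2r_p^3}{27(r_p-1)} .
\end{equation}
For the corrections $f=r^{-n}\ln(r/\beta)$ and $f=-r^{-n}e^{-r/\beta}$ of Ref.~\cite{LZ}, and for finite sums of all three types, $f$, $rf'$ and $r^2f''$ are bounded on $r\geq1$. For small $|\zeta|$, the simple zeros of $1-2/r$ and $2-6/r$ therefore persist and remain the only ones in this range, so Result 2 applies.

Expanding Eqs.~\eqref{cubic} and \eqref{ry}, with $W=1+\zeta w+O(\zeta^2)$ and $\mathcal B=1-2/r-\zeta h+O(\zeta^2)$, we obtain
\begin{equation}\label{first}
m=1+\tfrac32\zeta f(3)+O(\zeta^2),\qquad
w=\frac{rf(r)-3f(3)}{r-3},\qquad
h=f-\Bigl(1-\frac2r\Bigr)(w-rw').
\end{equation}
For the three choices of $f$, these are the functions $w$ and $h$ of Refs.~\cite{DD,LZ}. The removal of the pole at $r=3$ in those works is the first-order form of matching the two maxima in Eq.~\eqref{cubic}.

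\subsection{Prescribed distortion function}

So far $F$ has been adapted to the metric. We now fix it. Suppose that, for some $\kappa\neq0$,
\begin{equation}\label{Fclass}
F(Y)=\Phi(\xi),\qquad \xi=e^{-\kappa Y},\qquad\text{on the half-line }\kappa Y\geq0 .
\end{equation}
We assume that $\Phi\not\equiv0$ is continuous on $[0,1]$ and smooth on $[0,1)$, with $\Phi(1)=0$ and $(1-\xi)\Phi_{,\xi}\to0$ as $\xi\to1$. We also assume
\begin{equation}\label{small}
\epsilon^2\equiv\int_0^1\Phi_{,\xi}^2\,\dd\xi\leq\frac1{200},\qquad
\delta\equiv|\kappa|\epsilon^2\leq\frac1{200}.
\end{equation}

We take $c=0$ and use $Y$ as the independent variable. Spatial infinity is at $Y=0$, and the horizon will be at $Y_H=\operatorname{sgn}(\kappa)\,\infty$. Consider the system for $(\ell,V,\chi)$
\begin{equation}\label{sys}
\ell_{,Y}=L,\qquad V_{,Y}=z^2V+\tfrac32e^\ell L^2,\qquad \chi_{,Y}=-z^2\chi+\tfrac32L^2,
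\end{equation}
\begin{equation}\label{Lz}
L\equiv\frac{F_{,Y}-2V\chi}{e^\ell+6V},\qquad z\equiv\chi+3L,
\end{equation}
with $\ell(0)=V(0)=0$ and $\chi(Y_H)=0$. Given a solution, we define $X$, $U$ and $s$ by
\begin{equation}\label{back}
X=\int_0^Yz\,\dd Y,\qquad U=-2\int_0^YVz\,\dd Y,\qquad
\dot Y=q\exp\Bigl(-\int_Y^{Y_H}z^2\dd Y\Bigr),
\end{equation}
with a constant $q\neq0$. Equation~\eqref{Lz} says $(e^\ell)_{,Y}=F_{,Y}-2Vz$, so $e^\ell=1+U+F=W$. Moreover,
\begin{equation}
\ddot Y=\dot X^2,\qquad
\ddot X-3\ddot\ell=\frac{\dd}{\dd s}(\chi\dot Y)=\tfrac32\dot\ell^2,\qquad
\dot Y\dot V-V\dot X^2=\tfrac32W\dot\ell^2 .
\end{equation}
The equation for $\ddot V$ follows as in Eq.~\eqref{Veq}. Thus Eqs.~\eqref{ode}, \eqref{con} and \eqref{null} all hold.

To solve the boundary value problem, let $\mathcal C$ be the closed convex set of continuous triples $(\ell,V,\chi)$ on $0\leq\xi\leq1$ with
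\begin{equation}\label{ball}
|\ell|\leq\tfrac32\epsilon,\qquad |V|\leq4\delta,\qquad |\chi|\leq4\delta\xi .
\end{equation}
Given such a triple, we compute $L$ and $z$ from Eq.~\eqref{Lz} and define a new triple by
\begin{equation}\label{map}
\hat\ell=\int_0^YL\,\dd\bar Y,\qquad
\hat V=\frac32\int_0^Ye^{\int_{\bar Y}^Yz^2}e^\ell L^2\,\dd\bar Y,\qquad
\hat\chi=-\frac32\int_Y^{Y_H}e^{\int_Y^{\bar Y}z^2}L^2\,\dd\bar Y .
\end{equation}
A fixed point of this map solves Eq.~\eqref{sys} with the boundary conditions.

On $\mathcal C$ we have $e^\ell<1.12$ and $e^\ell+6V>3/4$, so that
\begin{equation}\label{dom}
|L|\leq\tfrac43\bigl(|F_{,Y}|+32\delta^2\xi\bigr).
\end{equation}
Let $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the $L^1$ and $L^2$ norms on the interval between $Y$ and $Y_H$, with measure $|\dd Y|=\dd\xi/(|\kappa|\xi)$. Since $|F_{,Y}|=|\kappa|\xi|\Phi_{,\xi}|$, we have
\begin{equation}
\|F_{,Y}\|_1\leq\epsilon\sqrt\xi,\qquad \|F_{,Y}\|_2^2\leq\delta\xi,\qquad
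\|\delta\xi\|_1=\epsilon^2\xi,\qquad \|\delta\xi\|_2^2=\tfrac12\delta\epsilon^2\xi^2 .
\end{equation}
Using $32\delta\epsilon<0.012$, we conclude that
\begin{equation}\label{est}
\|L\|_1\leq1.35\,\epsilon\sqrt\xi,\qquad \|L\|_2\leq1.35\sqrt{\delta\xi},\qquad \|z\|_2^2\leq20\,\delta\xi\leq0.1 .
\end{equation}
Hence $|\hat\ell|\leq1.35\epsilon$, $|\hat V|\leq3.5\delta$ and $|\hat\chi|\leq3.1\delta\xi$, and $\mathcal C$ is mapped into itself.

By Eqs.~\eqref{ball} and \eqref{dom}, $|L|$ and $|z|$ are bounded by one fixed function in $L^1\cap L^2$. The map is therefore continuous in the uniform norm, by dominated convergence, and its image is equicontinuous. Schauder's theorem states that a continuous map of a nonempty closed convex subset of a Banach space into a relatively compact part of itself has a fixed point. This gives a solution, which is smooth for $0<\xi<1$.

We must still show that the horizon is smooth. Write $\chi=\xi\eta$, where $\eta$ is bounded. By Eq.~\eqref{Lz}, $L/\xi$ and $z/\xi$ are smooth functions of $(\xi,\ell,V,\eta)$ up to $\xi=0$. By Eq.~\eqref{sys}, the same is true of $\ell_{,\xi}$, $V_{,\xi}$ and $H\equiv\xi^{-1}(\xi\eta)_{,\xi}$. Regarding $H$ as a function of $\xi$ along the solution, we have
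\begin{equation}
\eta=\xi\int_0^1\lambda H(\lambda\xi)\,\dd\lambda,\qquad
\eta_{,\xi}=H(\xi)-\int_0^1\lambda H(\lambda\xi)\,\dd\lambda .
\end{equation}
The first formula shows that $\eta$ is continuous at $\xi=0$. The second shows that if $(\ell,V,\eta)$ is $C^i$ up to $\xi=0$, then it is $C^{i+1}$. Hence it is smooth.

Finally, let $W_H$ be the value of $W$ at $\xi=0$, and choose $q=1/(\kappa W_H)$. Equations~\eqref{sig} and \eqref{back} give
\begin{equation}\label{xxi}
\frac{\dd\ln x}{\dd\ln\xi}=\frac{W_H}{W}\exp\Bigl(\int_Y^{Y_H}z^2\dd Y\Bigr),\qquad x|_{\xi=1}=1 .
\end{equation}
The right side is positive and continuous on $[0,1]$, smooth on $[0,1)$, and equal to one at $\xi=0$. Therefore $\xi\mapsto x$ is a diffeomorphism of $[0,1)$, and $W=\mathcal W(x)$ is smooth and positive up to the horizon. This is condition (i). Near $x=1$, Eq.~\eqref{dom} bounds $|\mathcal W_{,x}|$ by a constant times $1+|\Phi_{,\xi}|$, which gives (ii). The function $\mathcal W$ is not constant, since $L\equiv0$ would imply $V\equiv0$ and then $F_{,Y}\equiv0$.

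\result{3}{For every distortion function of the class \eqref{Fclass}--\eqref{small} there is a nonconstant function $\mathcal W$ such that $g_{\rm Sch}/\mathcal W(1-2m/\rho)$ is an exact static black hole of that theory for every $m>0$.}

The distortion functions of Refs.~\cite{DD,LZ} are defined by $F=\zeta w(r)$ and $Y=\zeta\ln[r/(r-2)]$. They have the form \eqref{Fclass}, with $\kappa=1/\zeta$ and $\Phi(\xi)=\zeta w(2/(1-\xi))$. For $0<|\zeta|\leq1$, condition \eqref{small} becomes
\begin{equation}
|\zeta|\int_2^\infty r^2w'^2\,\dd r\leq\frac1{100}.
\end{equation}
All the profiles in question have $w'=O(r^{-2}\ln r)$, so the integral is finite and $(1-\xi)\Phi_{,\xi}\to0$. For $f=r^{-2}$ one has $F=\frac\zeta6(e^{-Y/\zeta}-1)$, and the condition is $|\zeta|\leq0.18$. This includes the value $0.1$ used as an example in Ref.~\cite{DD}.

As $\zeta\to0$, both $\epsilon$ and $\delta$ are $O(\zeta)$. Equations~\eqref{Lz}, \eqref{est} and \eqref{xxi} then give $W=1+\Phi(\xi)+O(\zeta^2)$ and $x=\xi[1+O(\zeta)]$. With $m$ chosen as in Eq.~\eqref{first}, we obtain $W=1+\zeta w+O(\zeta^2)$ on bounded radial intervals. Each of those first-order metrics therefore approximates an exact black hole of the \emph{same} theory, with no correction to $F$.

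\subsection{Rotating solutions}

Take any class I solution, with $W=\mathcal W(x)$, and regard its scalars as functions of $\sigma$. Let $\tilde g$ be any Ricci-flat metric, and replace $\sigma$ by any positive solution of $\tilde\square\sigma=0$. For $g=\tilde g/W$ we have
\begin{equation}
\square s=W^2\,\tilde\nabla^\mu\bigl(W^{-1}\partial_\mu s\bigr)=W^2\,\tilde\square\sigma=0 .
\end{equation}
Equation~\eqref{conf} and its trace show that Eq.~\eqref{Rk} still holds, with the values \eqref{null}. The field equations \eqref{aux} and \eqref{met} then follow from Eqs.~\eqref{ode} and \eqref{con}, which are unchanged.

For the Kerr metric with Boyer--Lindquist radius $\rho$ and $\rho_\pm=m\pm\sqrt{m^2-a^2}$, a function $\sigma(\rho)$ is harmonic when $(\rho-\rho_+)(\rho-\rho_-)\sigma_{,\rho}$ is constant. We may thus take $\sigma=j\ln[(\rho-\rho_-)/(\rho-\rho_+)]$, which gives
\begin{equation}\label{kerr}
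g=\frac{g_{\rm Kerr}(m,a)}{\mathcal W(x^j)},\qquad x=\frac{\rho-\rho_+}{\rho-\rho_-}.
\end{equation}
For a positive integer $j$, the conformal factor is smooth and positive up to $\rho=\rho_+$. At infinity it tends to one, and the four auxiliary fields vanish.

\result{4}{If a theory has one nondegenerate static black hole, with $W=\mathcal W(x)$, then the same theory has the exact black holes \eqref{kerr} for all $m>|a|$ and all $j=1,2,3,\dots$}

This applies to all the solutions of Results 2 and 3. If $\mathcal W$ is not constant, different $j$ give different conformal factors. For even $j$ we have $x^j=|x|^j$, so Eq.~\eqref{kerr} solves the equations with the same $F$ also in the interior region $m<\rho<\rho_+$.

\section{Analysis of the extended solutions}\label{sec:an}

\subsection{Light rays, axial perturbations and the far field}

Null geodesics are conformally invariant as curves, and $W\to1$ at infinity. The shadow and deflection angles of the metrics \eqref{kerr} are therefore exactly those of Kerr with parameters $(m,a)$. In the static case the shadow radius is $b_c=3\sqrt3\,m$, which by Eq.~\eqref{first} agrees with the first-order value of Ref.~\cite{DD}. The surface gravity is $-Z_{,\tau}(\tau_H)/2=1/(4m)$.

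Axial perturbations of a class I solution simplify in the same way. By Eq.~\eqref{conf}, the metric equation reads
\begin{equation}
\tilde R_{\mu\nu}=\tfrac32\partial_\mu\ell\,\partial_\nu\ell-\mathcal K_{(\mu\nu)}/W .
\end{equation}
The right side contains only the scalars, which have no axial perturbation. The linearized equation is thus that of vacuum general relativity on $g_{\rm Sch}$, and it reduces exactly to the Regge--Wheeler equation with mass $m$ \cite{RW}. The approximations made for this sector in Ref.~\cite{DDpert} are not needed.

The difference from general relativity appears when light is compared with massive bodies. Suppose that $A=1-2M/r+o(1/r)$ and $rA'=2M/r+o(1/r)$, so that $M$ is the Keplerian mass. Equation~\eqref{cubic} gives $r\tau=1+(m-M)/r+o(1/r)$, and Eq.~\eqref{exact} becomes
\begin{equation}\label{gamma}
\mathcal B=1-\frac{2\gamma M}{r}+o(1/r),\qquad \gamma=\frac{2m}M-1,\qquad
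b_c=3\sqrt3\,M\,\frac{1+\gamma}2 .
\end{equation}
The shadow is thus fixed by the weak-field parameters of the black hole, whatever the distortion function.

For the exponential correction, $\gamma-1=-\zeta\,3^{1-n}e^{-3/\beta}+O(\zeta^2)$. Although this correction is localized in $A$, it leaves a $1/r$ tail in $\mathcal B$. By Eq.~\eqref{gamma}, such a tail accompanies every change of the shadow at fixed $M$.

\subsection{Auxiliary fields at the horizon}

In Result 3 the metric is smooth at the horizon but $Y$ diverges there. We now show that this cannot be avoided, and that many theories have no nondegenerate static black hole other than Schwarzschild.

\result{5}{Let $F\in C^1(\mathbb R)$, and consider a static black hole.
(a) If the horizon is nondegenerate and $Y$ is unbounded, then $Y\to+\infty$ or $Y\to-\infty$ at the horizon, and $F_{,Y}$ has a finite limit in that direction.
(b) If the horizon is nondegenerate, $F=0$ for $Y\leq0$, and $F_{,Y}$ has no finite limit as $Y\to+\infty$, then the metric is Schwarzschild.
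(c) If $F\in C^2(\mathbb R)$ and $Y$ and $U$ are bounded, then the metric is Schwarzschild. For a nondegenerate horizon it suffices that $Y$ be bounded.}

In classes II and III, $W=x/A$ diverges at the horizon, so $Y$ or $U$ is unbounded. We may therefore restrict the proof to class I. There $W$ is a smooth positive function of $x=e^{-\sigma}$, so $\dot\ell$ and $\ddot\ell$ decay exponentially as $s\to\infty$. By Eq.~\eqref{null}, $\dot X$ tends exponentially to a constant $p$. If $p\neq0$, then $\dot Y\sim p^2s$. If $p=0$, then $\dot Y$ tends exponentially to a constant $q$. Thus $Y$ is bounded exactly when $p=q=0$. We shall also use
\begin{equation}\label{Wdot}
\dot W=c-2V\dot X+F_{,Y}\dot Y .
\end{equation}

\emph{Part (a).} Equation~\eqref{con} shows that the derivative of $V/\dot Y$ is $(k-c\dot X)/\dot Y^2$. This is integrable at large $s$, both for $p\neq0$ and for $p=0$, $q\neq0$. Hence $V/\dot Y$ converges, and so does $F_{,Y}=(\dot W-c)/\dot Y+2\dot XV/\dot Y$.

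\emph{Part (b).} By (a), we have $p=0$ and $q\leq0$. Since $\dot Y$ is nondecreasing, $\dot Y\leq0$ and $Y\leq0$ everywhere. Then $F_{,Y}=0$ along the solution, so $V=vs$ with a constant $v$. Equation~\eqref{Wdot} becomes $\dot W=c-2vs\dot X$, and the limit $s\to\infty$ gives $c=0$.

Near $s=0$, the difference $\dot X-3\dot\ell$ is bounded, as shown in Sec.~\ref{sec:rec}. The relation $(W+6vs)\dot\ell=-2vs(\dot X-3\dot\ell)$ then shows that $\dot\ell\to0$ and that $\dot X$ is bounded. At $s=0$, Eq.~\eqref{con} therefore reduces to $v\dot Y(0)=0$. If $\dot Y(0)=0$, then $\dot Y\equiv0$ and so $\dot X\equiv0$. In either case $\dot W=-2vs\dot X\equiv0$, and $W=1$.

\emph{Part (c).} Here $p=q=0$. Since $\ddot V=F_{,Y}\ddot X$ decays exponentially, $V=O(s)$, and Eq.~\eqref{Wdot} gives $c=0$. Define
\begin{equation}
I=\int_s^\infty\dot\ell^2\dd s,\qquad J=-\dot Y=\int_s^\infty\dot X^2\dd s,\qquad v=\dot V-F_{,Y}\dot X ,
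\end{equation}
so that $\dot X=3\dot\ell-\frac32I$. Suppose that $W$ is not constant, and let $s_0\leq\infty$ be the supremum of the set where $I>0$. All limits below are taken as $s\uparrow s_0$ and carry the subscript $0$. In this limit $\dot\ell$, $I$ and $J$ vanish, and
\begin{equation}\label{J}
J=9I-9\int_s^{s_0}I\dot\ell\,\dd s+\frac94\int_s^{s_0}I^2\dd s=9I\,[1+o(1)],
\end{equation}
because $I$ is nonincreasing and $|\dot\ell|$ and $I$ are integrable. In the same way, $\dot v=F_{,YY}J\dot X$ gives $v=v_0+o(I)$.

Put $\Lambda=3V-F_{,Y}J/I$. Equation~\eqref{Wdot}, and Eq.~\eqref{con} with $k=\frac32\dot\ell\dot W$, take the form
\begin{equation}\label{AB}
(W+6V)\dot\ell=\Lambda I,\qquad
\Lambda\dot\ell=\frac{2J}{3I}\,v-F_{,Y}J+\frac32VI .
\end{equation}
Since $V\dot\ell\to0$ and $VI\to0$, the second equation gives $v_0=0$. Then $\dot V$ is integrable, and $V$ has a finite limit $V_0$. Writing $F_1=F_{,Y}(Y_0)$, we obtain
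\begin{equation}\label{B2}
\Lambda_0=3V_0-9F_1,\qquad \Lambda\dot\ell=\bigl[\tfrac32V_0-9F_1+o(1)\bigr]I .
\end{equation}

The ratio $\dot\ell/I$ cannot be bounded near $s_0$. Its square is the derivative of $1/I$, whereas $I$ either vanishes at a finite $s_0$ or decays exponentially. Equations~\eqref{AB} and \eqref{B2} therefore force $W_0+6V_0=0$ and $\Lambda_0=0$. This leaves the single possibility
\begin{equation}\label{deg}
V_0=3F_1,\qquad F_1=-\frac{W_0}{18}\neq0,\qquad \Lambda\dot\ell=\bigl[-\tfrac92F_1+o(1)\bigr]I .
\end{equation}

To exclude it, note that Eq.~\eqref{deg} implies $\dot\ell\neq0$ near $s_0$ and $I=o(|\dot\ell|)$. We can thus use $\lambda=|\ell-\ell_0|$ as the variable, with $I_{,\lambda}=|\dot\ell|$. Let $\varsigma$ be the sign of $\ell-\ell_0$, so that $\dot\ell=-\varsigma I_{,\lambda}$, and set
\begin{equation}
\mu=\frac1{\lambda I}\int_0^\lambda I\,\dd\lambda\in(0,1],\qquad \alpha=\frac{\lambda I_{,\lambda}}I>0 .
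\end{equation}
From $\dot V=3F_1\dot\ell\,[1+o(1)]$ we get $V=V_0+3F_1\varsigma\lambda+o(\lambda)$. From $\dot Y=o(|\dot\ell|)$ and $F\in C^2$ we get $F_{,Y}=F_1+o(\lambda)$. Equation~\eqref{J} gives $J/I=9+9\varsigma\mu\lambda+o(\lambda)$. Hence $\Lambda=9F_1\varsigma\lambda\,[1-\mu+o(1)]$. Equation~\eqref{deg} and the definition of $\mu$ now yield
\begin{equation}
\frac1\alpha=2(1-\mu)+o(1),\qquad \lambda\mu_{,\lambda}=1-\mu(1+\alpha).
\end{equation}

Take $\lambda$ so small that the $o(1)$ term is at most $0.1$ in magnitude. Wherever $\mu\geq0.55$, we have $\alpha\geq1$ and $\lambda\mu_{,\lambda}\leq-0.1$. If this happened at one point, $\mu$ would grow without bound as $\lambda$ decreases, contradicting $\mu\leq1$. Thus $\mu<0.55$ for all small $\lambda$. It follows that $\alpha\leq5/4$, and so $I\geq c_1\lambda^{5/4}$ with $c_1>0$.

On the other hand, $\ddot\ell$ is bounded near $s_0$, so $\dot\ell^2=-2\int_s^{s_0}\dot\ell\ddot\ell\,\dd s=O(\lambda)$. Integrating $I_{,\lambda}=|\dot\ell|$ gives $I=O(\lambda^{3/2})$, a contradiction. Hence $W=1$, and the proof is complete.

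The distortion function calibrated to cosmology in Ref.~\cite{DW2} vanishes for $Y\leq0$, is $C^1$ at $Y=0$, and is fitted by $\exp[1.1(Y-16.7)]$ at larger $Y$. Part (b) applies if it is continued to $Y\to\infty$ by this fit, or by any $C^1$ function of unbounded slope. That model then contains none of the deformed class I black holes. By (a) and (c), the same is true for every polynomial $F$ of degree at least two.

\section{Discussion and conclusion}\label{sec:con}

In this work, we have found all static spherical black hole metrics of localized revised D-W gravity that satisfy conditions (i)--(iii). If $F$ is left free, the field equations fix the conformal class and leave the conformal factor arbitrary. This explains the first-order superposition property of Ref.~\cite{LZ} and turns it into the exact rule \eqref{sup}. It also reduces the determination of $\mathcal B(r)$ from $A(r)$ to a cubic equation, which has a regular solution precisely when there is one nondegenerate photon sphere.

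Once $F$ is fixed, its behavior at large $|Y|$ becomes decisive. The functions \eqref{Fclass}--\eqref{small}, which approach a constant exponentially, support an infinite sequence of static and rotating black holes. The screened cosmological model with exponential growth has no nondegenerate static spherical black hole other than Schwarzschild. Observational bounds on the deformed metrics therefore constrain theories different from that model.

Several questions remain open. Like those of Refs.~\cite{DD,LZ,Neves}, our solutions belong to the localized theory, and we have not shown that they arise from collapse with the retarded prescription for $\square^{-1}$. Result 5 shows that, for $F\in C^2$, a deformed static spherical end state would need unbounded auxiliary fields. We have also not studied polar stability, and we do not claim that Eq.~\eqref{kerr} exhausts the rotating solutions.

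\end{document}
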